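\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Gabs}{\mathrm{G}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nor}{Nor}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Extensions preserving the Northcott property]
{Only finite extensions preserve the Northcott property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dvornicich and Zannier showed that the Northcott property of a field of
algebraic numbers is preserved by finite extensions. We prove the converse:
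for every infinite algebraic extension $M$ of $\Qq$, there is a field $K$
with the Northcott property such that $KM$ has elements of arbitrarily small
positive height. In particular the theorems of Bombieri--Zannier and
Amoroso--Zannier on abelian extensions of number fields do not extend to base
fields with the Northcott property. We also show that an extension of degree
$n$ can divide the Northcott number by exactly $n$, and that $\Qb$ is the
compositum of two conjugate fields with the Northcott property. The main tool
is an asymptotically sharp lower bound for the height in a compositum of
radical extensions.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the behaviour of the Northcott property under algebraic
extensions. Its main result determines the extensions that always preserve it.

All fields are subfields of $\Qb$ and $h$ is the absolute logarithmic Weil
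height. Following Bombieri and Zannier \cite{BZ}, consider the
\emph{Northcott property} and the weaker \emph{Bogomolov property} of a field
$K$:

\medskip
\noindent (N) \emph{for every $t>0$, only finitely many $\alpha\in K$ satisfy
$h(\alpha)\le t$,}

\smallskip
\noindent (B) \emph{for some $t>0$, no $\alpha\in K$ satisfies
$0<h(\alpha)\le t$.}
\medskip

\noindent
Denote by $K^{(d)}$ the field generated by the extensions of $K$ of degree at
most $d$, and by $K^{(d)}_{\ab}$ its largest subfield that is abelian over
$K$. If $K$ is a number field, then $K^{(d)}_{\ab}$ has (N) \cite{BZ} and the
maximal abelian extension $K^{\ab}$ has (B) \cite{AD}, \cite{AZ}.

Our question is whether such statements need $K$ to be a number field, or only
to have (N). For instance:

\medskip
\noindent (Rel) \emph{if $K$ has} (N), \emph{does $K^{(d)}_{\ab}$ have} (N)?
\medskip

\noindent
The interest of (Rel) is that it can be iterated. As $\Qq^{(3)}$ is a
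compositum of cyclic cubic extensions of $\Qq^{(2)}$, a positive answer would
give (N) for $\Qq^{(3)}$. This is the first case of the question of Bombieri
and Zannier whether $K^{(d)}$ has (N) for every number field $K$; see
\cite{MTWY}, \cite{Ka} for recent progress. We have not seen (Rel) stated in
this form, but the same difficulty is discussed in \cite[\S 1]{Ka}, where
$K^{(3)}$ is written as the compositum of $K^{(3)}_{\ab}$ and of a field with
(N).

The answer to (Rel) is negative for every $d\ge 2$, and the reason is a general
one (theorem \ref{thm:main}):

\medskip
\noindent if \hskip 8mm \emph{$M/\Qq$ is any infinite algebraic extension,}

\smallskip
\noindent then \hskip 2.5mm \emph{there is a field $K$ with} (N) \emph{such
that $KM$ does not even have} (B).
\medskip

\noindent
One can take $M=\Qq(\sqrt2,\sqrt3,\sqrt5,\ldots)$. There is a quantitative
counterpart for finite extensions (theorem \ref{thm:finite}). The same
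construction gives a field $K$ with (N) and an automorphism $\sigma$ of $\Qb$
such that $K\cdot\sigma(K)=\Qb$ (theorem \ref{thm:conjugate}).

That finite extensions preserve (N) is due to Dvornicich and Zannier
\cite[theorem 2.1]{DZ}. In the other direction, Widmer \cite{Wi} gave two
fields with (N) whose compositum does not have (N), and Fehm
\cite[proposition 1.1]{Fe} gave a field with (N) whose Galois closure does not
have (B). In these examples the extension is built together with the field.
Here $M$ is given in advance and is arbitrary.

The statements are collected in \S\ref{sec:statements}. In
\S\ref{sec:radicals} we prove the height inequality on which they rest
(theorem \ref{thm:radicals}). Roughly, if an algebraic number involves $n$
radicals of height $T$, of large index and ramified at disjoint sets of primes,
then its height is at least about $nT$. In \S\ref{sec:twist} we use a subfield
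of $M$ of degree $n$ to twist the field generated by $n$ such radicals. Every
new element of the twisted field involves all the radicals, while a single
radical reappears in the compositum with $M$. It remains to let $T$ tend to $0$
and $nT$ to infinity. The limits of these results are discussed in
\S\ref{sec:remarks}. In particular they do not decide the question of Bombieri
and Zannier itself.

\section{The Northcott property under extensions}\label{sec:statements}

\subsection{Preliminaries}

The absolute Galois group of a field $k$ is denoted by $\Gabs_k$.

\subsubsection{Places and heights}
For each place $w$ of $\Qb$, the absolute value $|\cdot|_w$ extends the usual
real or $p$-adic absolute value of $\Qq$. We set $\delta_w=1$ if $w$ is
infinite and $\delta_w=0$ if $w$ is finite.

A real function $f$ on the places of $\Qb$ is said to be \emph{defined over} a
number field $F$ if $f(w)$ only depends on the place $v$ of $F$ below $w$, and
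is zero for all but finitely many $v$. In the manner of \cite{AV}, we then write
\[
\int f=\sum_v \frac{[F_v:\Qq_v]}{[F:\Qq]}\,f(v).
\]
This finite sum does not depend on $F$ and is invariant under the action of
$\Gabs_\Qq$ on places. Every function that we integrate is defined over some
number field. We have $\int\delta_w=1$, and the product formula reads
$\int\log|\alpha|_w=0$ for $\alpha\neq0$.

For a non-zero vector $x=(x_i)_{i\in I}$ of algebraic numbers, set
$\|x\|_w=\max_i|x_i|_w$ and $h(x)=\int\log\|x\|_w$. The height $h(\alpha)$ of
a number $\alpha$ is that of the vector $(1,\alpha)$. If $\alpha\ne0$, then
$\int\bigl|\log|\alpha|_w\bigr|=2h(\alpha)$. We refer to \cite[chapter 1]{BG}
for the standard properties of heights and Mahler measures.

\subsubsection{Northcott numbers}
The \emph{Northcott number} $\Nor(K)\in[0,\infty]$ of a field $K$ \cite{VV} is
the infimum of all $t>0$ such that $K$ has infinitely many elements of height
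$\le t$. So (N) means that $\Nor(K)=\infty$. By Northcott's theorem this holds
for number fields.

\subsection{Main statements}

The three theorems below are proved in \S\ref{ssec:proofs}.

\subsubsection{Infinite extensions}

\begin{theorem}\label{thm:main}
Let $k$ be a number field and $M/k$ an algebraic extension. The following are
equivalent:

\smallskip
\noindent{\rm (a)} $M/k$ is finite,

\smallskip
\noindent{\rm (b)} for every field $K\supset k$ with {\rm (N)}, the field $KM$
has {\rm (N)},

\smallskip
\noindent{\rm (c)} for every field $K\supset k$ with {\rm (N)}, the field $KM$
has {\rm (B)}.
\end{theorem}

The new implication is (c) $\Rightarrow$ (a). The case $k=\Qq$,
$M=\Qq(\sqrt p: p \text{ prime})$ answers (Rel).

\begin{corollary}\label{cor:rel}
There is a field $K$ with {\rm (N)} such that
$K(\sqrt2,\sqrt3,\sqrt5,\ldots)$ has elements of arbitrarily small positive
height. None of the fields $K^{(d)}_{\ab}$, $K^{(d)}$ {\rm (}$d\ge2${\rm )} and
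$K^{\ab}$ has {\rm (B)} or {\rm (N)}.
\end{corollary}

\subsubsection{Finite extensions}

\begin{theorem}\label{thm:finite}
Let $M/k$ be an extension of number fields of degree $n$.

\smallskip
\noindent{\rm (a)} For every field $K\supset k$, we have
$\Nor(KM)\ge \frac1n\Nor(K)-\log2$.

\smallskip
\noindent{\rm (b)} For every real $T>0$, there is a field $K\supset k$ such that
$\Nor(K)=nT$ and $\Nor(KM)=T$.
\end{theorem}

Statement (a) is the classical argument behind \cite[theorem 2.1]{DZ}; compare
\cite[theorem 1.4]{Hu}. Statement (b) shows that the factor $1/n$ is the right
one for every extension $M/k$.

\subsubsection{Conjugate fields}
The next statement takes the examples of Widmer and Fehm as far as they can go.

\begin{theorem}\label{thm:conjugate}
There are a field $K$ with {\rm (N)} and $\sigma\in\Gabs_\Qq$ such that
$K\cdot\sigma(K)=\Qb$. In particular $\Qb$ is the compositum of two fields with
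{\rm (N)}, and is the Galois closure of a field with {\rm (N)}.
\end{theorem}

\section{Heights in composita of radical extensions}\label{sec:radicals}

\subsection{Main statement}

\subsubsection{Simple radicals}
Let $\gamma\in\Qb^\times$. A \emph{zero} (resp.\ a \emph{pole}) of $\gamma$ is
a finite place $w$ such that $|\gamma|_w<1$ (resp.\ $|\gamma|_w>1$). Set
\[
\tau(\gamma)=\min\left(\int_{\text{zeros}}-\log|\gamma|_w,\
\int_{\text{poles}}\log|\gamma|_w\right).
\]
Clearly $\tau(\gamma)\le h(\gamma)$.

\begin{definition}
Let $F$ be a number field and $N\ge2$ an integer. We say that
$\gamma\in\Qb^\times$ is a \emph{simple $N$-radical over $F$} if $a=\gamma^N$
lies in $F$ and, for every finite place $v$ of $F$, we have
$\ord_v(a)\in\{-1,0,1\}$, with $\ord_v(a)=0$ if $v$ divides $N$. Several such
radicals are said to be \emph{disjoint} if no place is a zero or a pole of more
than one of them.
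\end{definition}

If $\tau(\gamma)>0$, then $X^N-a$ is an Eisenstein polynomial at any zero of
$\gamma$. So $[F(\gamma):F]=N$ and the conjugates of $\gamma$ over $F$ are all
the $N$-th roots of $a$. At any given place they have the same absolute value.

\begin{remark}\label{rem:tower}
Let $\gamma_1,\ldots,\gamma_n$ be disjoint simple $N$-radicals over a number
field $E$, with all $\tau(\gamma_l)>0$. For $j\ne l$, the polynomial
$X^N-\gamma_j^N$ has integral coefficients and unit discriminant at the zeros
and poles of $\gamma_l$. Hence $E(\gamma_1,\ldots,\gamma_{l-1})/E$ is
unramified at these places and $\gamma_l$ is still a simple $N$-radical over
$E(\gamma_1,\ldots,\gamma_{l-1})$. It follows that
$L=E(\gamma_1,\ldots,\gamma_n)$ has degree $N^n$ over $E$, with basis the
monomials $\gamma^\mu=\gamma_1^{\mu_1}\cdots\gamma_n^{\mu_n}$,
$0\le\mu_l<N$.
\end{remark}

In this situation set $L_l=E(\gamma_j:j\ne l)$, and define the \emph{support}
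of $\beta\in L$ by
\[
S(\beta)=\{l:\beta\notin L_l\}.
\]
The monomial basis shows that $S(\beta)$ is empty only if $\beta\in E$.

\subsubsection{The height inequality}

\begin{theorem}\label{thm:radicals}
Given $n\ge1$ and $C\ge1$, there is a constant $c=c(n,C)$ with the following
property. Let $E$ be a number field, $N\ge2$, and
$\gamma_1,\ldots,\gamma_n$ disjoint simple $N$-radicals over $E$ such that
$\tau(\gamma_l)\ge1/C$ and $h(\gamma_l)\le C$ for all $l$. Then every
$\beta\in E(\gamma_1,\ldots,\gamma_n)$ satisfies
\[
h(\beta)\ \ge\ \sum_{l\in S(\beta)}\tau(\gamma_l)\ -\ c\,\frac{\log N}{N}.
\]
\end{theorem}

For $n=1$ and $N$ prime, this follows from Silverman's discriminant inequality
\cite{Si}, which is applied to radical towers in \cite{Wi} and \cite{OS}. Used
for one radical at a time, that inequality gives the largest term of the sum.
What we need is that the terms add up.

\subsection{Proof of theorem \ref{thm:radicals}}

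\subsubsection{Strategy}
We first show that an element of bounded height of $F(\gamma)$ is a rational
function of $\gamma$ of bounded degree. We then replace it by the vector of the
coefficients of this function. For a suitably weighted height, this costs only
$O(\log N/N)$. After $n$ such steps all the radicals have been moved into the
weights, and their contributions can be read off at their zeros and poles.

\subsubsection{Elements of bounded height}
The first step uses an interpolation determinant, as in the method of
Bombieri--Pila \cite{BP} and its $p$-adic form \cite{HB}.

\begin{lemma}\label{lem:rational}
Let $\gamma$ be a simple $N$-radical over $F$ and $\beta\in F(\gamma)$. Let
$D\ge0$ be an integer such that $2D+2\le N$ and
\[
(D+1)\,\tau(\gamma)>2h(\beta)+2\log(2D+2).
\]
Then $\beta=A(\gamma)/B(\gamma)$ with $A,B\in F[X]$ of degree $\le D$.
\end{lemma}

\begin{proof}
The hypothesis gives $\tau(\gamma)>0$, so $\gamma$ has degree $N>D$ over $F$.
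It is therefore enough to show that the $m=2D+2$ numbers $\gamma^j$,
$\beta\gamma^j$ ($0\le j\le D$) are linearly dependent over $F$. Suppose that
they are not. Then there are $F$-embeddings $\sigma_1,\ldots,\sigma_m$ of
$F(\gamma)$ such that the matrix whose $s$-th row consists of the images of
these numbers under $\sigma_s$ has a non-zero determinant $\Delta$. Set
\[
\Theta=\Delta/\gamma^{D(D+1)},\qquad
\Pi_w=\prod_{s=1}^m\max(1,|\sigma_s\beta|_w).
\]
As $\sigma_s\gamma/\gamma$ is a root of unity, we have
$|\Theta|_w\le(m!)^{\delta_w}\,\Pi_w$ at every place.

Let $w$ be a zero of $\gamma$ and $R$ the valuation ring of $F$ below $w$. In
an element $y=\sum_{0\le j<N}b_j\gamma^j$ with $b_j\in F$, the non-zero terms
have distinct absolute values. So $|\sigma_sy|_w=\max_j|b_j\gamma^j|_w$ does not
depend on $s$, and if it is $\le1$, all the $b_j$ lie in $R$. Hence
$\beta\in R[\gamma]$ if $|\beta|_w\le1$, and $1/\beta\in R[\gamma]$ otherwise.
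In the second case divide the $s$-th row by $\sigma_s\beta$, for each $s$. In
both cases we obtain a matrix $(g_t(\sigma_s\gamma))_{s,t}$ with
$g_t\in R[X]$, whose determinant has absolute value $|\Delta|_w/\Pi_w$.

The polynomial $\det(g_t(X_s))$ is divisible by $\prod_{s<s'}(X_s-X_{s'})$ in
$R[X_1,\ldots,X_m]$. Thus $|\Delta|_w\le\Pi_w|\gamma|_w^{m(m-1)/2}$, that is,
\[
|\Theta|_w\le\Pi_w\,|\gamma|_w^{(D+1)^2}.
\]
The product formula for $\Theta$ now gives
$(D+1)^2\tau(\gamma)\le m\,h(\beta)+m\log m$. Dividing by $D+1$ contradicts the
hypothesis.
\end{proof}

\subsubsection{A local estimate}
Fix $\gamma\in\Qb^\times$. For a polynomial
$P=\sum_jp_jX^j=p_d\prod_{z}(X-z)$ in $\Qb[X]$ of degree $d\le D$, set
\[
\mathcal M_w(P)=|p_d|_w\prod_z\max(|\gamma|_w,|z|_w),
\]
and set $\mathcal M_w(0)=0$. This is the Gauss norm of $P(\gamma X)$ if $w$ is
finite and its Mahler measure if $w$ is infinite. Hence
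$|p_d\gamma^d|_w\le\mathcal M_w(P)$ and
\begin{equation}\label{eq:mahler}
2^{-D\delta_w}\max_j|p_j\gamma^j|_w\ \le\ \mathcal M_w(P)\ \le\
(D+1)^{\delta_w}\max_j|p_j\gamma^j|_w .
\end{equation}

\begin{lemma}\label{lem:local}
Let $N\ge4$ and let $\Gamma$ be the set of $N$-th roots of $\gamma^N$. Let
$P\ne0$ be of degree $\le D$ and let $w$ be a place. Set $\kappa_w=|N|_w$ if
$w$ is finite and $\kappa_w=2^{-D}$ if $w$ is infinite. Then there is a subset
$\Omega\subset\Gamma$ with at most $D$ elements such that
\[
\prod_{y\in\Gamma\setminus\Omega}|P(y)|_w\ \ge\
\kappa_w^{D}\,\mathcal M_w(P)^{N-|\Omega|}.
\]
\end{lemma}

\begin{proof}
We drop the index $w$. For each root $z$ of $P$, choose $y_z\in\Gamma$ at
minimal distance from $z$ and set $\rho_z=\max(|\gamma|,|z|)$. We claim that
\begin{equation}\label{eq:nearest}
\prod_{y\in\Gamma,\ y\ne y_z}|y-z|\ \ge\ \kappa'\rho_z^{N-1},
\end{equation}
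with $\kappa'=|N|$ if $w$ is finite and $\kappa'=1/2$ if $w$ is infinite.

Assume that $w$ is finite. If $|z|\ne|\gamma|$, each factor equals $\rho_z$. If
$|z|=|\gamma|$, we use $|y-y_z|\le\max(|y-z|,|y_z-z|)=|y-z|$ and
$\prod_{y\ne y_z}|y-y_z|=|N||\gamma|^{N-1}$.

Assume that $w$ is infinite and write $u=z/y_z=re^{i\theta}$ with
$|\theta|\le\pi/N$. The claim is that
$|1+u+\cdots+u^{N-1}|\ge\frac12\max(1,r)^{N-1}$. Replacing $u$ by $1/u$ if
necessary, we may assume $r\le1$; we may also assume $u\ne1$. On the one hand
$|1-u^N|\ge1-r^N\ge1-r$. On the other hand $|1-u^N|$ is at least the distance
from $1$ to the half-line of argument $N\theta$, which is
$\ge N|\theta|/\pi\ge|\theta|$. Therefore
$|1-u|\le(1-r)+|\theta|\le2|1-u^N|$, and \eqref{eq:nearest} is proved.

Take for $\Omega$ the set of all the $y_z$. In \eqref{eq:nearest}, at most
$D-1$ factors have $y\in\Omega$, and each of them is $\le2^{\delta}\rho_z$.
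Hence $\prod_{y\in\Gamma\setminus\Omega}|y-z|\ge\kappa\rho_z^{N-|\Omega|}$. As
$\kappa\le1$, the lemma follows by multiplying over the roots $z$.
\end{proof}

\subsubsection{Removing one radical}
Let $I$ be a finite set. A \emph{weight} on $I$ over $F$ is a family
$\lambda=(\lambda_i)_{i\in I}$ of functions on places that are defined over
$F$. For a non-zero $x\in\Qb^I$, set
\[
h_\lambda(x)=\int\max_i\bigl(\lambda_i(w)+\log|x_i|_w\bigr),\qquad
\|\lambda\|=\int\max_i|\lambda_i(w)|.
\]
The number $h_\lambda(x)$ is unchanged if $x$ is multiplied by a non-zero
scalar or is replaced by a conjugate over $F$. Furthermore
$|h_\lambda(x)-h(x)|\le\|\lambda\|$.

Given $\gamma$ with $\gamma^N\in F^\times$, an integer $D\ge0$ and an element
$o'$ of $I'=I\times\{0,\ldots,D\}$, define a weight $\lambda'$ on $I'$ over $F$
by
\begin{equation}\label{eq:weight}
\lambda'_{i,j}(w)=
\begin{cases}
\lambda_i(w)+j\log|\gamma|_w &\text{if }(i,j)=o',\\
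\lambda_i(w)+j\log|\gamma|_w-\delta_wD\log2 &\text{otherwise.}
\end{cases}
\end{equation}
Note that $\|\lambda'\|\le\|\lambda\|+2Dh(\gamma)+D\log2$. The coordinate $o'$
suffers no loss at the infinite places. This is the reason why the error term
in theorem \ref{thm:radicals} tends to $0$.

\begin{lemma}\label{lem:remove}
Given $C\ge1$, there are integers $D$, $N_0$ and a constant $c$, depending only
on $C$, with the following property. Let $F$ be a number field, $N\ge N_0$, and
$\gamma$ a simple $N$-radical over $F$ with $\tau(\gamma)\ge1/C$. Let $\lambda$
be a weight on $I$ over $F$, let $o\in I$, and let $x\in F(\gamma)^I$ with
$x_o\ne0$. Assume that $h(\gamma)$, $|I|$, $\|\lambda\|$ and $h_\lambda(x)$ are
all $\le C$.

Then there are $x'\in F^{I'}$ and an index $o'=(o,d)\in I'$ with $x'_{o'}=1$
such that

\smallskip
\noindent{\rm (a)} $x$ is proportional to
$\bigl(\sum_jx'_{i,j}\gamma^j\bigr)_{i\in I}$,

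\smallskip
\noindent{\rm (b)} $h_{\lambda'}(x')\le h_\lambda(x)+c\log N/N$.
\end{lemma}

\begin{proof}
The constants $c_1,c_2,\ldots$ depend only on $C$, and $N$ is assumed to be
large in terms of $C$.

Each ratio $x_i/x_o$ has height $\le h(x)\le2C$. By lemma \ref{lem:rational},
it is a rational function of $\gamma$ over $F$ of degree bounded in terms of
$C$. Clear denominators and remove the common factor. We obtain polynomials
$A_i\in F[X]$ of degree $\le D=D(C)$, with no common root, such that $x$ is
proportional to the non-zero vector $(A_i(\gamma))_{i\in I}$. We may assume
that $A_o$ is monic, say of degree $d$. Let $x'_{i,j}$ be the coefficient of
$X^j$ in $A_i$ and $o'=(o,d)$. Then (a) holds, $x'_{o'}=1$, and
$\|x'\|_w\ge1$ for all $w$.

Let $\Gamma$ be the set of the $N$ conjugates of $\gamma$ over $F$. For
$y\in\Gamma$ set
\begin{align*}
g_y(w)&=\max_i\bigl(\lambda_i(w)+\log|A_i(y)|_w\bigr),\\
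f(w)&=\max_i\bigl(\lambda_i(w)+\log\mathcal M_w(A_i)\bigr).
\end{align*}
The invariance of $h_\lambda$, the lower bound in \eqref{eq:mahler} and the
inequality $|\gamma|_w^d\le\mathcal M_w(A_o)$ give
\begin{equation}\label{eq:integrals}
\int g_y=h_\lambda(x)\quad(y\in\Gamma),\qquad \int f\ge h_{\lambda'}(x').
\end{equation}

We first bound $g_y$ from below in a crude way. There is a relation
$\sum_iU_iA_i=1$ with $U_i\in F[X]$ of degree $\le D$. (Start from any B\'ezout
relation, choose $A_{i_0}$ of maximal degree and reduce the $U_i$ with
$i\neq i_0$ modulo $A_{i_0}$.) This relation is a system of $2D+1$ linear
equations for the vector $u$ of the coefficients of the $U_i$. The entries of
its augmented matrix are $0$, $1$ or coordinates of $x'$. By Cramer's rule we
can choose $u$ so that $(1,u)$ is proportional to a vector whose entries are
$0$ or, up to sign, minors of this matrix. Then $h(1,u)\le c_1(1+h(x'))$. For
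$y\in\Gamma$ we have
\[
1\le\bigl(|I|(D+1)\bigr)^{\delta_w}\,\|(1,u)\|_w\,\max(1,|\gamma|_w)^D\,
\max_i|A_i(y)|_w .
\]
Together with the upper bound in \eqref{eq:mahler}, this gives
\begin{equation}\label{eq:crude}
g_y(w)\ge f(w)-e(w)\qquad(y\in\Gamma),
\end{equation}
where
\begin{align*}
e(w)={}&2\max_i|\lambda_i(w)|+\log\|x'\|_w+\log\|(1,u)\|_w\\
&+2D\log\max(1,|\gamma|_w)+\delta_w\log\bigl(|I|(D+1)^2\bigr).
\end{align*}
We have $e\ge0$ and $\int e\le c_2(1+h(x'))$.

Now fix $w$ and apply lemma \ref{lem:local} to a polynomial $A_i$ for which the
maximum $f(w)$ is attained. Use its conclusion for the $y\notin\Omega$ and
\eqref{eq:crude} for the $y\in\Omega$. We obtain
\[
\sum_{y\in\Gamma}g_y(w)\ \ge\ Nf(w)-De(w)+D\log\kappa_w .
\]
We have $\int\log\kappa_w=-\log N-D\log2$. Integrating and using
\eqref{eq:integrals} yields
\begin{equation}\label{eq:almost}
h_{\lambda'}(x')\le h_\lambda(x)+\frac{c_3}{N}\bigl(\log N+h(x')\bigr).
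\end{equation}
Finally $h(x')\le h_{\lambda'}(x')+\|\lambda'\|$ and $\|\lambda'\|\le c_4$. So
for $N\ge2c_3$, \eqref{eq:almost} implies $h(x')\le c_5$. Substituting this
bound in \eqref{eq:almost} gives (b).
\end{proof}

\subsubsection{End of proof of theorem \ref{thm:radicals}}
Here ``bounded'' and the implied constants refer to $n$ and $C$ only. The sum
in the theorem is $\le nC$. So we may assume that $h(\beta)\le nC$ and,
enlarging $c$, that $N$ is large.

Start from $I=\{0,1\}$, $o=0$, $\lambda=0$ and $x=(1,\beta)$. Apply lemma
\ref{lem:remove} successively for $l=n,n-1,\ldots,1$, to the radical
$\gamma_l$ over the field $E(\gamma_1,\ldots,\gamma_{l-1})$ (remark
\ref{rem:tower}). The output $(I',o',\lambda',x')$ of each step is the input of
the next. This is allowed, with a larger constant at each step, since $|I'|$,
$\|\lambda'\|$ and $h_{\lambda'}(x')$ remain bounded from above and since all
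the weights \eqref{eq:weight} that occur are defined over $E$.

We end up with a set $J\subset\{0,1\}\times\Nn^n$ of bounded size, a vector
$z=(z_{i,\mu})\in E^J$, an index $(0,\nu)\in J$ with $z_{0,\nu}=1$, and a weight
$\lambda$ on $J$ such that:

\smallskip
\noindent(i) $(1,\beta)$ is proportional to the non-zero vector
$\bigl(\sum_\mu z_{0,\mu}\gamma^\mu,\ \sum_\mu z_{1,\mu}\gamma^\mu\bigr)$,

\smallskip
\noindent(ii) $\lambda_{i,\mu}(w)=\log|\gamma^\mu|_w$ if $w$ is finite, and
$\lambda_{0,\nu}(w)=\log|\gamma^\nu|_w$ for all $w$,

\smallskip
\noindent(iii) $h_\lambda(z)\le h(\beta)+O(\log N/N)$ and $h(z)$ is bounded.
\smallskip

\noindent Set
\[
\varphi(w)=\max_{(i,\mu)\in J}
\bigl(\lambda_{i,\mu}(w)+\log|z_{i,\mu}|_w\bigr)-\log|\gamma^\nu|_w .
\]
By (ii) we have $\varphi\ge0$ at every place, and by the product formula
$\int\varphi=h_\lambda(z)$.

Call a finite place \emph{good} if all the non-zero coordinates of $z$ are
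units there, and \emph{bad} otherwise. At a zero or a pole of $\gamma_l$, one
of $\gamma_l^{\pm N}$ is a uniformizer of $E$. If such a place $w$ is bad, we
therefore have
\[
N\,\bigl|\log|\gamma_l|_w\bigr|\ \le
\sum_{z_{i,\mu}\ne0}\bigl|\log|z_{i,\mu}|_w\bigr| .
\]
Each coordinate of $z$ has height $\le h(z)$, because one of them is $1$. Hence
the integral of $\bigl|\log|\gamma_l|_w\bigr|$ over the bad zeros and poles of
$\gamma_l$ is at most $2|J|h(z)/N=O(1/N)$.

Let $l\in S(\beta)$. Some non-zero coordinate $z_{i,\mu}$ has $\mu_l\ne\nu_l$.
Indeed, otherwise $\gamma_l^{\nu_l}$ would cancel in (i) and $\beta$ would lie
in $L_l$. The other radicals are units at the zeros and poles of $\gamma_l$. So
at a good zero or pole $w$ of $\gamma_l$, we have
$\varphi(w)\ge(\mu_l-\nu_l)\log|\gamma_l|_w$. Let $W_l$ be the set of good
zeros of $\gamma_l$ if $\mu_l<\nu_l$, and the set of its good poles if
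$\mu_l>\nu_l$. Then
\[
\int_{W_l}\varphi\ \ge\ \int_{W_l}\bigl|\log|\gamma_l|_w\bigr|\ \ge\
\tau(\gamma_l)-O(1/N).
\]
The sets $W_l$ are disjoint and $\varphi\ge0$. Thus
$h_\lambda(z)\ge\sum_{l\in S(\beta)}\tau(\gamma_l)-O(1/N)$, and (iii) completes
the proof. \qed

\section{Twisted radical extensions}\label{sec:twist}

\subsection{Main statement}

The fields of \S\ref{sec:statements} are obtained by iterating the following
construction.

\begin{proposition}\label{prop:twist}
Let $M/k$ be an extension of number fields of degree $n$, with Galois closure
$E/k$, and let $T,\varepsilon>0$. There is a finite extension $k'/k$ such that:

\smallskip
\noindent{\rm (a)} $k'$ and $E$ are linearly disjoint over $k$; in particular
$k'F\cap E=F$ whenever $k\subset F\subset E$,

\smallskip
\noindent{\rm (b)} the elements of $k'\setminus k$ have height
$\ge nT-\varepsilon$ and those of $k'E\setminus E$ have height
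$\ge T-\varepsilon$,

\smallskip
\noindent{\rm (c)} some element of $k'\setminus k$ has height
$\le nT+\varepsilon$ and some element of $k'M\setminus M$ has height in
$[T,T+\varepsilon]$,

\smallskip
\noindent{\rm (d)} $M\subset k'k''$ for some conjugate $k''$ of $k'$ over $k$.
\end{proposition}

\subsection{Proof of proposition \ref{prop:twist}}

Choose representatives $\sigma_1=1,\sigma_2,\ldots,\sigma_n$ of the left cosets
of $U=\Gal(E/M)$ in $\Gal(E/k)$. The group $\Gabs_k$ acts transitively on the
indices, by the rule $g\sigma_l|_M=\sigma_{g(l)}|_M$. The stabilizer of the
index $1$ is $\Gabs_M$.

\subsubsection{Choosing the radicals}

\begin{lemma}\label{lem:choice}
For every sufficiently large $N$, there is $a\in M^\times$ such that any $N$-th
roots $\gamma_1,\ldots,\gamma_n$ of $\sigma_1(a),\ldots,\sigma_n(a)$ are
disjoint simple $N$-radicals over $E$ and satisfy
\[
T\le\tau(\gamma_l)\le h(\gamma_l)\le T+c_M/N,
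\]
where $c_M$ depends only on $M$.
\end{lemma}

\begin{proof}
Set $m=[M:\Qq]$ and $Y=e^{mNT}$. Let $\widetilde H$ be the Galois closure over
$\Qq$ of the Hilbert class field of $M$; it contains $E$. If $N$ is large, then
$Y>N$ and, by the Chebotarev density theorem, there are two distinct primes
$q,q'\in[Y,2Y]$ that split completely in $\widetilde H$. Let
$\mathfrak q,\mathfrak q'$ be primes of $M$ above them. They are principal, of
norms $q$ and $q'$. Let $a$ be a generator of $\mathfrak q\mathfrak q'^{-1}$.
The absolute value of its norm lies in $[1/2,2]$. By Dirichlet's unit theorem,
we can choose $a$ so that $\bigl|\log|a|_w\bigr|$ is bounded in terms of $M$ at
all the infinite places.

Fix a prime $\mathfrak Q$ of $E$ above $\mathfrak q$. The primes of $E$ that
divide $\sigma_l(\mathfrak q)$ are the $g(\mathfrak Q)$ with $g\in\sigma_lU$.
As $q$ splits completely in $E$, they occur with multiplicity $1$, and
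different cosets give disjoint sets of primes. The same holds for
$\mathfrak q'$. Since $q\ne q'$ and neither divides $N$, the $\gamma_l$ are
disjoint simple $N$-radicals over $E$.

The two integrals that define $\tau(\gamma_l)$ are $\log q/(mN)$ and
$\log q'/(mN)$. Both lie in $[T,T+\log2/N]$. The infinite places contribute
$O(1/N)$ to $h(\gamma_l)$, with a constant depending only on $M$.
\end{proof}

Fix such radicals and set $a_l=\sigma_l(a)$ and
$L=E(\gamma_1,\ldots,\gamma_n)$. We take $N$ so large that
$h(\gamma_l)\le T+\min(1,\varepsilon/n)$, and that the error term of theorem
\ref{thm:radicals}, for $C=\max(1/T,T+1)$, is $\le\varepsilon$. Then
\begin{equation}\label{eq:support}
h(\beta)\ge|S(\beta)|\,T-\varepsilon\qquad(\beta\in L).
\end{equation}

\subsubsection{The twisted field}
Let $k'\subset L$ be the field generated over $k$ by the coefficients of
\[
(X-\gamma_1)\cdots(X-\gamma_n).
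\]
(It is the field of definition of a point of the Weil restriction, from $M$ to
$k$, of the scheme $X^N=a$.) The group $\Gabs_{k'}$ is the stabilizer in
$\Gabs_k$ of the set $\Sigma=\{\gamma_1,\ldots,\gamma_n\}$. The $a_l$ are
distinct, as they have different zeros, and $g(\gamma_l)^N=a_{g(l)}$ for
$g\in\Gabs_k$. Hence
\begin{equation}\label{eq:action}
g(\gamma_l)=\gamma_{g(l)}\qquad(g\in\Gabs_{k'}).
\end{equation}

\smallskip
(a) Consider the $N^n$ sets that consist of one $N$-th root of each $a_l$. They
are permuted by $\Gabs_k$. Since $[L:E]=N^n$, the subgroup $\Gabs_E$ is already
transitive on them. So $\Gabs_k=\Gabs_E\,\Gabs_{k'}$, that is, $\Gabs_{k'}$
maps onto $\Gal(E/k)$. This proves (a), and shows that $\Gabs_{k'}$ is
transitive on the indices.

\smallskip
(b) An element of $k'E\setminus E$ has non-empty support, so
\eqref{eq:support} gives the second assertion. Let $\beta\in k'\setminus k$. By
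(a) it does not lie in $E$, so $S(\beta)\ne\emptyset$. Every $g\in\Gabs_{k'}$
fixes $\beta$ and, by \eqref{eq:action}, maps $L_l$ onto $L_{g(l)}$. Thus
$S(\beta)$ is stable under a transitive group, and $|S(\beta)|=n$. Apply
\eqref{eq:support} again.

\smallskip
(c) The product $\gamma_1\cdots\gamma_n$ lies in $k'$ and has height
$\le nT+\varepsilon$. By \eqref{eq:action}, $\gamma_1$ is fixed by
$\Gabs_{k'}\cap\Gabs_M$, so it lies in $k'M$; its height is in
$[T,T+\varepsilon]$. By remark \ref{rem:tower}, neither of these two numbers
lies in $E$.

\smallskip
(d) Let $\zeta\ne1$ be an $N$-th root of unity and
$\Sigma'=\{\zeta\gamma_1,\gamma_2,\ldots,\gamma_n\}$. This set is conjugate to
$\Sigma$ under $\Gabs_k$, so the fixed field $k''$ of its stabilizer is
conjugate to $k'$. An element $g\in\Gabs_{k'}\cap\Gabs_{k''}$ stabilizes
$\Sigma\setminus\Sigma'=\{\gamma_1\}$. By \eqref{eq:action} we get $g(1)=1$,
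that is, $g\in\Gabs_M$. \qed

\subsection{Proofs of the main statements}\label{ssec:proofs}

\subsubsection{Proof of theorem \ref{thm:finite}}
(a) Let $\alpha\in KM$ with $h(\alpha)\le t$. Its minimal polynomial over $K$
has degree $\le n$ and roots of height $\le t$. So its coefficients have height
$\le n(t+\log2)$. If $n(t+\log2)<\Nor(K)$, there are only finitely many such
polynomials.

\smallskip
(b) Set $K_0=k$. Suppose that the number field $K_{j-1}$ is constructed, with
$[K_{j-1}M:K_{j-1}]=n$. Let $K_j$ be the field given by proposition
\ref{prop:twist} for the extension $K_{j-1}M/K_{j-1}$, the number $T$ and
$\varepsilon=1/j$. Part (a) of the proposition gives $[K_jM:K_j]=n$. By parts
(a), (b) and (c), the least height of an element of $K_j\setminus K_{j-1}$ is
within $1/j$ of $nT$, and that of an element of $K_jM\setminus K_{j-1}M$ is
within $1/j$ of $T$. Set $K=\bigcup_jK_j$. Since the fields $K_j$ and $K_jM$
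have (N), it follows that $\Nor(K)=nT$ and $\Nor(KM)=T$. \qed

\subsubsection{Proof of theorem \ref{thm:main}}
Theorem \ref{thm:finite} (a) gives (a) $\Rightarrow$ (b), and
(b) $\Rightarrow$ (c) is clear. Assume that $M/k$ is infinite; we show that (c)
fails.

Set $K_0=k$ and suppose that the number field $K_{j-1}$ is constructed. The
extension $K_{j-1}M/K_{j-1}$ is infinite, so it has a finite subextension
$M_j/K_{j-1}$ of degree $n_j\ge j^2+1$. Let $K_j$ be the field given by
proposition \ref{prop:twist} for $M_j/K_{j-1}$ and $T=\varepsilon=1/j$. The
elements of $K_j\setminus K_{j-1}$ have height $\ge(n_j-1)/j\ge j$, and there is
$\alpha_j\in K_jM_j\subset K_jM$ with $1/j\le h(\alpha_j)\le2/j$.

Set $K=\bigcup_jK_j$. The elements of $K$ of height $<j$ lie in the number
field $K_{j-1}$, so $K$ has (N). The numbers $\alpha_j$ show that $KM$ does not
have (B). \qed

\subsubsection{Proof of theorem \ref{thm:conjugate}}
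Enumerate $\Qb=\{\theta_1,\theta_2,\ldots\}$. We construct two increasing
sequences of number fields $K_j$, $K_j^*$ and compatible isomorphisms
$K_j\to K_j^*$, starting from $K_0=K_0^*=\Qq$.

At step $j$, choose a finite Galois extension $E/\Qq$ that contains $K_{j-1}$,
$K_{j-1}^*$ and $\theta_j$. Apply proposition \ref{prop:twist} with $k=\Qq$,
$M=E$, $T=j+1$ and $\varepsilon=1$, and set
\[
K_j=K_{j-1}k',\qquad K_j^*=K_{j-1}^*k''.
\]
The field $k'$ is linearly disjoint from $E$, and so is its conjugate $k''$.
Hence $K_j\simeq K_{j-1}\otimes_\Qq k'$ and
$K_j^*\simeq K_{j-1}^*\otimes_\Qq k''$, and the isomorphism
$K_{j-1}\to K_{j-1}^*$ extends to an isomorphism $K_j\to K_j^*$. As
$K_j\cap E=K_{j-1}$, the elements of $K_j\setminus K_{j-1}$ lie in
$k'E\setminus E$ and have height $\ge j$. Finally
$\theta_j\in E\subset K_jK_j^*$.

The field $K=\bigcup_jK_j$ has (N), as above. Any $\sigma\in\Gabs_\Qq$ that
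extends the isomorphism $K\to\bigcup_jK_j^*$ satisfies $K\cdot\sigma(K)=\Qb$.
\qed

\section{Final remarks}\label{sec:remarks}

\subsection{On the height inequality}
The main term of theorem \ref{thm:radicals} cannot be improved. For the
radicals of lemma \ref{lem:choice}, it equals $nT+O(1/N)$ for
$\beta=\gamma_1\cdots\gamma_n$, and so does $h(\beta)$.

It is essential that $\tau$ involves both the zeros and the poles. Take
$\gamma_l=p_l^{1/N}$, with distinct primes $p_l\in[e^{NT},2e^{NT}]$. These are
disjoint simple $N$-radicals over $\Qq$ for large $N$, and the zeros of each of
them contribute at least $T$. But $\gamma_1+\cdots+\gamma_n$ is an algebraic
integer of height at most $T+\log n+\log2/N$.

\subsection{On the term $\log2$}
Some additive term is needed in theorem \ref{thm:finite} (a). The field of
totally real numbers has (B) and contains only two roots of unity, so its
Northcott number is positive. Its compositum with $\Qq(\sqrt{-1})$ has Northcott
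number $0$ \cite{ADZ}.

\subsection{What is left open}
Corollary \ref{cor:rel} shows that property (N) for $\Qq^{(3)}$ does not follow
formally from the facts that $\Qq^{(2)}$ has (N) and that $\Qq^{(3)}/\Qq^{(2)}$
is abelian of finite exponent. It does not say whether $\Qq^{(3)}$ has (N). Our
radicals have unbounded index and we have no control on local degrees. For the
same reason we do not answer the question of \cite{ADZ} whether $K^{\ab}$ has
(B) when $K$ has bounded local degrees at some prime. Finally, by parts (a) and
(d) of proposition \ref{prop:twist}, the extension $k'/k$ is never Galois if
$n\ge2$. We do not know whether the field $K$ of corollary \ref{cor:rel} can be
taken Galois over $\Qq$.

\end{document}
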